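\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\D{\mathbb{D}}
\def\CP{\mathbb{CP}}
\def\ed{{\rm d}}
\def\tr{\operatorname{tr}}

\title{Surgery along Short Orbits\\ and the Topology of Outermost Apparent Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a closed, connected, oriented manifold of dimension at least $4$ with an effective circle action is the outermost apparent horizon of an axisymmetric, scalar-flat, asymptotically flat manifold if and only if it bounds equivariantly and has an invariant metric of positive scalar curvature. The fundamental group is arbitrary. As an application, we answer a question of Dahl and Larsson, with no symmetry assumed, for all simply connected manifolds of dimension at least $5$ and for a further class of fundamental groups.
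\end{abstract}

\section{Introduction}

By the higher-dimensional versions \cite{CG,GS,Ga} of Hawking's topology theorem, an outermost apparent horizon admits a metric of positive scalar curvature (PSC). In \cite[Section 1]{DL}, Dahl and Larsson asked about the converse.

\begin{Question}\label{DLq}
Is every closed PSC manifold that bounds the outermost apparent horizon of an asymptotically flat manifold with nonnegative scalar curvature?
\end{Question}

They realized the unit normal bundles of closed submanifolds of Euclidean space of codimension at least $3$. To our knowledge this is still the most general construction in the literature, and it yields only stably parallelizable sphere bundles. Our first result settles the axisymmetric form of Question~\ref{DLq} for connected horizons of every dimension $m\ge4$.

\begin{Definition}
An \emph{exterior with horizon $\Sigma^m$} is a complete, connected, orientable Riemannian manifold $(M^{m+1},g)$ such that
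\begin{enumerate}\itemsep=0pt
\item[$(1)$] $R_g\ge0$, and $M$ has a single end, which is asymptotically flat;
\item[$(2)$] $\partial M=\Sigma$ is compact and minimal;
\item[$(3)$] no other closed hypersurface enclosing $\partial M$ has mean curvature $H\le0$ with respect to the normal pointing to infinity.
\end{enumerate}
It is \emph{axisymmetric} if $\S^1$ acts on it by isometries, linearly in an asymptotically flat chart. An oriented manifold \emph{bounds $($equivariantly$)$} if it is the boundary of a compact oriented manifold (to which the action extends).
\end{Definition}

\begin{Theorem}\label{axi}
For $m\ge4$, let $\Sigma^m$ be a closed, connected, oriented manifold with an effective circle action. The following are equivalent.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\Sigma$, with its action, is the horizon of an axisymmetric exterior.
\item[$(b)$] $\Sigma$, with its action, is the horizon of a scalar-flat axisymmetric exterior.
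\item[$(c)$] $\Sigma$ admits an invariant PSC metric and bounds equivariantly.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{mainrmk}\quad
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The exteriors we construct contain no closed immersed minimal hypersurface besides $\Sigma$, and their doubles across $\Sigma$ are smooth.
\item[$(2)$] In $(a)$, any invariant PSC metric can be prescribed as the induced metric on $\Sigma$.
\item[$(3)$] A circle action is the symmetry that the rigidity theorem \cite{HIW} provides for rotating stationary black holes. Our exteriors are time-symmetric initial data, and we do not claim that their developments are stationary.
\end{enumerate}
\end{Remark}

\begin{Cor}\label{examples}
In each dimension $m\ge4$, the following are horizons of scalar-flat exteriors:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] every principal circle bundle over a closed, connected, oriented PSC manifold $N$, in particular the `black ring' $N\times\S^1$;
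\item[$(b)$] every orientable spherical space form.
\end{enumerate}
\end{Cor}

To build an exterior, one wants to deform $\Sigma$ into a round sphere through PSC metrics and surgeries. The obstacle is that an arbitrary PSC metric lies in an unknown component of the space of such metrics. We get past it with the idea that Hao, Hu, Liu and Shi \cite[Section 2]{HHLS} used to disprove the rigidity of $\mathbb{H}^n/\Z^{n-2}$: \emph{when a short circle is capped off by a disc, the curvature of the disc outweighs any bounded error along the cut.} We perform one such surgery on an orbit of $\Sigma$. Afterwards the cut can be moved at will, until almost nothing of the original metric is left.

This surgery need not respect spin structures. For that reason it is also what we need in the following result, where $\Sigma$ has no symmetry.

\begin{Theorem}\label{nosym}
For $m\ge5$, let $\Sigma^m$ be a closed, connected, oriented manifold. Suppose that $\Sigma$ is simply connected or, more generally, that $\pi_1(\Sigma)$ is a free product of cyclic groups of odd or infinite order. Then $\Sigma$ is the horizon of an exterior if and only if it admits a PSC metric and bounds. In this case the exterior can be chosen scalar-flat.
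\end{Theorem}

Together with \cite{GL,St}, this says that a simply connected manifold of dimension at least $5$ is a horizon exactly when it bounds and, if it is spin, its $\alpha$-invariant vanishes. For instance, all exotic $7$-spheres are horizons. Without symmetry, we do not answer Question~\ref{DLq} for general fundamental groups or for $m=4$. The case $m=3$ is not treated here.

\medskip\noindent\textbf{Further notes on the literature.}
$(a)$~Products of spheres were studied by Schwartz \cite{Sch}; see also the discussion in \cite{DL}. Khuri and Rainone \cite{KR} construct static black holes with toric horizons, supported by Kaluza--Klein matter and asymptotically flat in a weaker sense.
$(b)$~Mean-convex collars over paths of metrics go back to Mantoulidis and Schoen \cite{MS}. Li and Mantoulidis \cite{LM} developed them in all dimensions, and Lemma~\ref{glue} is a simple instance.
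$(c)$~Attaching handles to mean-convex boundaries is an idea of Lawson and Michelsohn \cite{LaM}. In Proposition~\ref{handle} we must also keep both the ambient metric and the new boundary PSC.
$(d)$~The existence part of Proposition~\ref{connected} is due to Wiemeler \cite{Wi}, and the uniqueness part is contained in a contractibility theorem of B\"ar and Hanke \cite{BH}. We include a short proof, by capping as in \cite{HHLS}.
$(e)$~That scalar curvature can be lowered by $C^0$-small deformations is due to Lohkamp \cite{Loh}. In Section~\ref{vacSec} we do so without changing the mean curvature of a given foliation.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{shortSec} concerns invariant PSC metrics and does not involve horizons. Section~\ref{horSec} converts isotopies and surgeries into exteriors. Theorems~\ref{axi} and \ref{nosym} are proved in Section~\ref{classSec}. Appendix~\ref{surgApp} records definitions and known facts about surgery, and Appendix~\ref{topApp} contains the topological input.

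\section{Capping off short orbits}\label{shortSec}

We call two oriented PSC manifolds \emph{isotopic} if, after an orientation-preserving diffeomorphism, their metrics are joined by a path of PSC metrics. For an \emph{equivariant} isotopy, the diffeomorphism is equivariant and the metrics are invariant.

\begin{Prop}\label{connected}
Let $X^m$, $m\ge3$, be closed, connected and oriented, with an effective circle action whose fixed set has a component $Z$ of codimension $2$. Then $X$ admits invariant PSC metrics, and any two of them are equivariantly isotopic.
\end{Prop}

\subsection{Shortening the orbits}

Let $X^\circ$ be the complement of the fixed set. On $X^\circ$, an invariant metric can be written as
\[
\gamma=\bar\gamma+u^2\vartheta^2,
\]
where $u$ is the length of the generating vector field, $\vartheta$ is the connection form, and $\bar\gamma$ is the metric of the orbifold $X^\circ/\S^1$. O'Neill's formula reads
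\[
R_\gamma=R_{\bar\gamma}-2u^{-1}\Delta_{\bar\gamma}u-\tfrac14u^2|\ed\vartheta|^2 .
\]
Put $P_\gamma=|\ed\log u|^2+\frac14u^2|\ed\vartheta|^2\ge0$. For an invariant $\phi\in C_c^\infty(X^\circ)$ and $\varphi=(2\pi u)^{1/2}\phi$, integration by parts gives (cf.\ \cite{Lott})
\begin{equation}\label{form}
\int_X 4|\ed\phi|^2+(R_\gamma+P_\gamma)\phi^2=\int_{X^\circ/\S^1}4|\ed\varphi|^2+R_{\bar\gamma}\varphi^2,
\qquad \int_X\phi^2=\int_{X^\circ/\S^1}\varphi^2 .
\end{equation}
Let $\bar\lambda(\gamma)$ be the infimum of this quadratic form subject to $\int\phi^2=1$. It depends only on $\bar\gamma$. Let $\lambda(\gamma)$ be the lowest eigenvalue of $-4\Delta_\gamma+R_\gamma$ on $X$.

The quotient of $(X,\gamma)\times\S^1(\epsilon)$ by the diagonal action is $X$ with the Cheeger-deformed metric
\[
\gamma^\epsilon=\bar\gamma+\frac{\epsilon^2u^2}{\epsilon^2+u^2}\,\vartheta^2 .
\]
This metric is smooth and tends to $\gamma$ as $\epsilon\to\infty$. For small $\epsilon$ its orbits are short, and they are capped off along $Z$ by discs of curvature of order $\epsilon^{-2}$.

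\begin{Lemma}\label{cheeger}
We have $\lambda(\gamma^\epsilon)\ge\lambda(\gamma)$ for all $\epsilon$. If $\bar\lambda(\gamma)>0$ for each $\gamma$ in a compact family of invariant metrics, then $\lambda(\gamma^\epsilon)>0$ on the whole family for small $\epsilon$.
\end{Lemma}

\begin{proof}
Apply \eqref{form} to the free diagonal action on $X\times\S^1(\epsilon)$. Since first eigenfunctions are invariant,
\begin{equation}\label{lameps}
\lambda(\gamma^\epsilon)=\min\int_X4|\ed\phi|^2+(R_\gamma+P_{\gamma,\epsilon})\phi^2,
\end{equation}
taken over invariant $\phi$ of unit norm in $L^2(X,\gamma)$. Here $P_{\gamma,\epsilon}\ge0$ is formed from the length $(u^2+\epsilon^2)^{1/2}$ and the connection form $\vartheta+\epsilon^2(u^2+\epsilon^2)^{-1}(\ed\theta-\vartheta)$. This proves the first claim. As $|\ed\theta|=\epsilon^{-1}$, we also see that $P_{\gamma,\epsilon}\to P_\gamma$ locally uniformly on $X^\circ$ as $\epsilon\to0$.

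Suppose that $\gamma_i\to\gamma$, $\epsilon_i\to0$ and $\lambda(\gamma_i^{\epsilon_i})\le0$. The minimizers in \eqref{lameps} are bounded in $H^1(X)$. By Rellich's theorem and Fatou's lemma, a weak limit $\phi$ has unit norm and satisfies
\[
\int_X4|\ed\phi|^2+(R_\gamma+P_\gamma)\phi^2\le0 .
\]
The fixed set has codimension at least $2$, hence zero capacity. So truncating, cutting off and smoothing $\phi$ approximates this integral by that of invariant functions in $C_c^\infty(X^\circ)$. Thus $\bar\lambda(\gamma)\le0$, which proves the second claim.
\end{proof}

\subsection{Moving the cut}

\begin{Lemma}\label{move}
There is an invariant metric on $X$ with $\bar\lambda>0$. Up to an equivariant, orientation-preserving diffeomorphism, any two invariant PSC metrics $\gamma_0$, $\gamma_1$ are joined by a path of such metrics.
\end{Lemma}

\begin{proof}
Let $U$ be the compact manifold obtained from $X$ by replacing $Z$ with its normal circle bundle. The action is free near $\partial U$, where the quotient is a manifold with boundary $Z$. In Fermi coordinates around $Z$, an invariant metric on $X$ takes the form
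\begin{equation}\label{fermi}
\ed s^2+\beta_s+u^2\vartheta_s^2 .
\end{equation}
Here the metrics $\beta_s$ on $Z$, the connections $\vartheta_s$ on $\partial U$ and the function $u/s$ are smooth and even in $s$, with $u/s=1$ at $s=0$. Conversely, such data define a smooth metric. In particular, quotient metrics extend smoothly to $Z$.

\emph{Step $1$: cutting.} For an auxiliary invariant metric on $U$, solve $\Delta w=1$ with $w|_{\partial U}=0$. The invariant vector field $-\nabla w$ has divergence $-1$ and points inward along $\partial U$. Its flow consists of equivariant embeddings $\Phi_\tau\colon U\to U$, $\tau\ge0$, whose images have volume $O({\rm e}^{-\tau})$.

Let $\gamma_t=(1-t)\gamma_0+t\gamma_1$. The number $\bar\lambda(\Phi_\tau^*\gamma_t)$ is defined by \eqref{form} on $X^\circ$. It is at least the lowest Dirichlet eigenvalue of $-4\Delta_{\gamma_t}+R_{\gamma_t}$ on $\Phi_\tau(X\setminus Z)$. For $t=0,1$, this eigenvalue is at least $\min R_{\gamma_t}>0$. By the Sobolev inequality on $X$, it tends to infinity with $\tau$, uniformly in $t$. Increase $\tau$ at $t=0$, then move $t$ to $1$, then decrease $\tau$ to $0$. We obtain a path from $\gamma_0$ to $\gamma_1$ of invariant metrics on $X\setminus Z$ with $\bar\lambda\ge c>0$. Their quotient metrics are smooth up to $Z$, and we may parametrize them smoothly.

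\emph{Step $2$: capping.} Write each quotient metric near $Z$ as $\ed s^2+\beta_s$, where $s$ is its distance to $Z$. Fix a smooth function $\sigma\ge0$ that vanishes near $0$ and is the identity on $[1,\infty)$. Replace $\beta_s$ by $\beta_{\delta\sigma(s/\delta)}$.

The change is supported in $\{s\le\delta\}$, has size $O(\delta)$, and has bounded first derivatives. It therefore tends to zero in every $W^{1,p}$, $p<\infty$. Integrating by parts the second derivatives in $R_{\bar\gamma}$, we see that the form \eqref{form} changes by $o(1)\|\varphi\|_{H^1}^2$. There is no boundary term, since $\varphi$ has compact support. By O'Neill's inequality for sectional curvature, $R_{\bar\gamma}$ is bounded below along the path, so the form controls $\|\varphi\|_{H^1}^2$. Hence $\bar\lambda$ remains positive for small $\delta$.

Lift the normal collars of $Z$ to a smooth family of equivariant collars of $\partial U$, given by Fermi coordinates at the two ends of the path. Use a cutoff function to replace $u$ by $s$, and $\vartheta$ by a fixed connection on $\partial U$, near $s=0$. This has no effect on $\bar\lambda$. By \eqref{fermi}, collapsing the orbits in $\partial U$ now gives smooth closed Riemannian manifolds. They form an equivariant bundle over an interval, which we trivialize.

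Finally, at each end of the path, join $\gamma_i$ to its modification by interpolating $(\beta_s,u,\vartheta_s)$ linearly. These metrics are smooth, and the same estimate gives $\bar\lambda>0$.

For the existence statement, apply Step 2 to $\Phi_\tau^*\gamma$, where $\gamma$ is any invariant metric and $\tau$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{connected}]
Apply the deformation $\gamma\mapsto\gamma^\epsilon$, with $\epsilon$ small, to the path of Lemma~\ref{move}, and let $\epsilon$ increase to infinity at both ends. By Lemma~\ref{cheeger}, this joins $\gamma_0$ to $\gamma_1$ through invariant metrics with $\lambda>0$. Their conformal Laplacians are positive, because $4(m-1)/(m-2)>4$. Conformal change by the normalized first eigenfunctions makes them PSC. Since the invariant PSC conformal factors of a given metric form a convex set, we have the required isotopy. Existence follows in the same way.
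\end{proof}

\section{Horizon metrics, handles and deformations}\label{horSec}

In this section $m\ge4$, and $\Sigma^m$ is closed and oriented but may be disconnected. Every statement also holds equivariantly, with the same proof.

\subsection{Barriers}

\begin{Definition}
Let $(M^{m+1},g)$ have compact boundary. A \emph{barrier} is a smooth proper function $f$ that attains its minimum exactly on $\partial M$ and satisfies
\begin{equation}\label{barrier}
\tr_\Pi\nabla^2f>0
\end{equation}
at each interior point, for every hyperplane $\Pi\subset\ker\ed f$.
\end{Definition}

At a regular point, \eqref{barrier} says that the level set is strictly mean-convex. The condition is preserved when $f$ is composed with a function of positive derivative. For $\tilde g={\rm e}^{2\omega}g$ and $\Pi\subset\ker\ed f$,
\begin{equation}\label{confbar}
{\rm e}^{2\omega}\tr^{\tilde g}_\Pi\tilde\nabla^2f=\tr_\Pi\nabla^2f+m\langle\ed\omega,\ed f\rangle .
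\end{equation}

\begin{Lemma}\label{maxpr}
If $M$ has a barrier, then every closed immersed minimal hypersurface lies in $\partial M$, and no other hypersurface enclosing $\partial M$ has $H\le0$.
\end{Lemma}

\begin{proof}
Suppose that the restriction of $f$ to a hypersurface $S$ has a maximum at an interior point of $M$. There $0\ge\Delta_Sf=\tr_{TS}\nabla^2f-H\partial_\nu f$, so $H\partial_\nu f>0$. This proves the first claim. For the second, maximize $f$ over the enclosed region. By \eqref{barrier}, the maximum lies on $S$, and there $\partial_\nu f\ge0$.
\end{proof}

\begin{Definition}
A PSC metric $\gamma$ on $\Sigma$ is a \emph{horizon metric} if there is an exterior $(M,g)$ with horizon $\Sigma$ and with a barrier $f$ such that
\begin{enumerate}\itemsep=0pt
\item[$(1)$] outside a compact set, $g$ is a Schwarzschild metric and $f$ is a function of the area radius;
\item[$(2)$] near $\partial M=\{t=0\}$, we have $R_g>0$, $f=t+{\rm const}$, and
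\begin{equation}\label{collar}
g={\rm e}^{2\omega(t)}\bigl(\ed t^2+\gamma\bigr),\qquad\omega\text{ even},\quad\omega(0)=0<\omega''(0).
\end{equation}
\end{enumerate}
\end{Definition}

This notion is invariant under scaling.

\begin{Lemma}\label{round}
The round metric on $\S^m$ is a horizon metric.
\end{Lemma}

\begin{proof}
Take $g=\bigl(1-2\mu(\varrho)\varrho^{1-m}\bigr)^{-1}\ed\varrho^2+\varrho^2g_{\S^m}$ for $\varrho\ge1$. Here $\mu(1)=\frac12$, $\mu'(1)>0$, $0\le\mu'<\frac{m-1}2$, and $\mu$ is eventually constant. Then $R_g=2m\mu'\varrho^{-m}$, and the spheres $\varrho>1$ are strictly mean-convex. The zero of $1-2\mu\varrho^{1-m}$ at $\varrho=1$ is simple, which gives \eqref{collar}.
\end{proof}

\subsection{The gluing step}

For a metric $\ell^2\ed t^2+\gamma_t$, write $h=\frac12\tr_{\gamma_t}\dot\gamma_t$. The slices have mean curvature $h/\ell$, and
\begin{equation}\label{lapse}
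R=R_{\gamma_t}-2\ell^{-1}\Delta_{\gamma_t}\ell+2h\ell^{-3}\dot\ell-\ell^{-2}\bigl(2\dot h+h^2+\tfrac14|\dot\gamma_t|^2\bigr).
\end{equation}

\begin{Lemma}\label{switch}
Near a slice $t=t_1$, suppose that $h>0$, that $\ell_0<\ell_1$, and that both metrics $\ell_i^2\ed t^2+\gamma_t$ are PSC. For small $\delta$ there is a PSC metric $\ell^2\ed t^2+\gamma_t$ with $\ell=\ell_0$ for $t\le t_1$ and $\ell=\ell_1$ for $t\ge t_1+\delta$.
\end{Lemma}

\begin{proof}
Let $\chi_0$ pass from $0$ to $1$ on $[0,1]$, with $\chi_0'>0$ on $(0,1)$. Put $\chi=\chi_0((t-t_1)/\delta)$ and $\ell=(1-\chi)\ell_0+\chi\ell_1$. By \eqref{lapse},
\[
R=Q(x,t,\chi)+2h\ell^{-3}(\ell_1-\ell_0)\dot\chi,
\]
where $Q$ is continuous and independent of $\delta$. It is positive when $\chi$ is near $0$ or $1$. For the remaining values of $\chi$, the second term is at least $c/\delta$.
\end{proof}

\begin{Lemma}\label{glue}
Let $(Y,g)$ be a compact oriented PSC cobordism from $\Sigma$ to $\Sigma'$, of the form \eqref{collar} near $\Sigma$. Let $f$ be smooth and equal to $t+{\rm const}$ near $\Sigma$. Suppose that
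\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\Sigma$ and $\Sigma'$ are the lowest and the highest level sets of $f$, and both are regular;
\item[$(b)$] \eqref{barrier} holds on $Y\setminus\Sigma$;
\item[$(c)$] the metric induced on $\Sigma'$ is PSC and isotopic to a horizon metric.
\end{enumerate}
Then $\gamma$ is a horizon metric. In particular, being a horizon metric is invariant under isotopy.
\end{Lemma}

\begin{proof}
Near $\Sigma'$, write $g=\ell^2\ed t^2+\gamma_t$ with $t=f-\max f\le0$, so that $h>0$. By $(c)$, we can extend $\gamma_t$ to a smooth path of PSC metrics that equals a horizon metric for $t\in[\frac12,2]$. Multiply it by a function of $t$ that is $1$ for small $t$ and then grows rapidly. In this way we arrange that $h>0$ throughout, and that $\gamma_t=t^2\gamma''$ near $t=1$ for a horizon metric $\gamma''$.

By \eqref{lapse}, $A^2\ed t^2+\gamma_t$ is PSC for a large constant $A>\ell$. Lemma~\ref{switch} joins $g$ to this metric.

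In the coordinate $\varrho={\rm e}^\omega$, the exterior belonging to $\gamma''$ has the form $(\omega')^{-2}\ed\varrho^2+\varrho^2\gamma''$ near its boundary. Its lapse $1/\omega'$ tends to infinity as $\varrho\to1$. Lemma~\ref{switch} therefore joins $A^2\ed t^2+t^2\gamma''$ to it at some $t=\varrho$ slightly larger than $1$. After reparametrization, the functions on the three pieces fit together to a barrier.

For the last claim, take $Y=\Sigma\times[0,\delta]$ and $\omega=\delta t^2$, with $\delta$ small.
\end{proof}

\subsection{Attaching handles}

Standard surgeries, the torpedoes $\D(V)$, $\D(W)$ and the profile $b$ are defined in Appendix~\ref{surgApp}.

\begin{Prop}\label{handle}
Let $(\Sigma',\gamma')$ arise from a PSC manifold $(\Sigma,\gamma)$ by a standard surgery with $q=\dim W\ge2$. If $\gamma'$ is a horizon metric, then so is $\gamma$.
\end{Prop}

\begin{proof}
After scaling, $\D(W)$ has the metric $\ed r^2+b(r)^2g_{\S^{q-1}}$. The handle is locally a product $C\times\D(W)$, and the surgery region in $\Sigma$ is locally $\partial C\times\D(W)$. Let $R_0>0$ be a lower bound for the scalar curvatures of $\gamma$ and of the handle. Fix $0<\kappa<\min\{1,R_0/(4m^2)\}$, and let $A$ be large.

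\emph{The cobordism.} Choose a smooth nondecreasing function $v(r)\le0$ and a constant $v_0\ge2A$ with
\[
v=\tfrac12Ar^2-v_0\quad\text{for }r\le2,\qquad v''\ge-\kappa,\qquad v=0\quad\text{for large }r.
\]
Lengthen the cylindrical part of $\D(W)$ until $v$ vanishes near its boundary. This changes neither $R_0$ nor the isotopy classes of $\gamma$ and $\gamma'$. Extend $v$ to $\Sigma$ by zero.

Fix a smooth concave function $T$ with $T(x)=x$ for $x\le-\frac12$ and $T=-\frac14$ for $x\ge-\frac18$. Put
\[
\tau(t)=v_0+A\,T\bigl((t-v_0)/A\bigr),\qquad t_0=-v_0-3.
\]
Attach the handle to the top of $\Sigma\times[t_0,v_0]$. The product metrics fit together to a metric $g_0$ with $R_{g_0}\ge R_0$. On the handle, $v$ is defined through $r$, and $\tau$ is extended by a constant.

Let $\zeta$ be nondecreasing, equal to $0$ on $(-\infty,t_0+1]$ and to $1$ on $[t_0+2,\infty)$. As $v\le0$, the equation
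\[
f=\tau+\zeta(f)\,v
\]
defines a smooth function $f$, and $\tau+v\le f\le\tau$. The set $Y=\{f\le0\}$ is a smooth compact cobordism. Its top is the regular level set $\{\tau+v=0\}\cong\Sigma'$.

Equip $Y$ with $g={\rm e}^{2\omega(\tau)}g_0$. Here $\omega=\frac\kappa2(\tau-t_0)^2$ near $t_0$, $0\le\omega''\le2\kappa$, and $\omega'=\kappa$ for $\tau\ge t_0+1$. Since $0\le\tau'\le1$ and $\tau''\le0$,
\[
{\rm e}^{2\omega}R_g=R_{g_0}-2m\Delta\omega-m(m-1)|\ed\omega|^2\ge R_0-4m\kappa-m(m-1)\kappa^2>0 .
\]

\emph{Verification of \eqref{barrier}.} Along $\{f=c\}$ we may replace $f$ by $\tau+\zeta(c)v$, which has the same level set. By \eqref{confbar}, we must show that
\begin{equation}\label{need}
\tr_\Pi\bigl(\tau''\ed t^2+\zeta(c)\nabla^2v\bigr)+m\,\omega'\tau'^2>0,
\end{equation}
computed with $g_0$. The eigenvalues of $\nabla^2v$ are $v''$, then $v'b'/b\ge0$ with multiplicity $q-1$, and zero.

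Where $t\le v_0-A/2$ we have $\tau=t$, and the left side of \eqref{need} is at least $m\omega'-\zeta\kappa$. This is positive for $t>t_0$, because $\omega'=\kappa$ wherever $\zeta\ne0$.

On the rest of $Y$ we have $\tau\ge v_0-A/2$. Then $\tau+v\le f\le0$ forces $r\le1$ and $\zeta=1$. There $\nabla^2v$ is nonnegative, with $q\ge2$ eigenvalues at least $Ar\cot r\ge A/2$. So its trace on every hyperplane is at least $A/2$, whereas $\tau''=O(1/A)$.

\emph{The top of $Y$.} Let $\hat\gamma$ be the metric that $g_0$ induces on $\{\tau+v=0\}$. It equals $\gamma$ outside the surgery region. Inside, it consists of a neck followed by a cap, given locally by
\[
g_{\partial C}+\ed s^2+a(s)^2g_{\S^{q-1}}\qquad\text{and}\qquad g_C+b\bigl(1/\sqrt2\bigr)^2g_{\S^{q-1}} .
\]
Here $s$ is arclength along the curve $\tau(t)+v(r)=0$, and $a=b(r)$.

For $r\le2$, this curve is $r=\sqrt{-2T((t-v_0)/A)}$, so $a_s$, $a_{ss}$ and $\tau_{ss}$ are $O(1/A)$. For $r\ge2$, we have $a=b(2)$ and $\tau_{ss}=-v''(1+v'^2)^{-2}\le\kappa$. Since $a\le b(2)$, for large $A$ we obtain
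\[
R_{\hat\gamma}\ge R_0/2,\qquad|\ed\tau|_{\hat\gamma}\le1,\qquad\Delta_{\hat\gamma}\tau\le1 .
\]
Hence ${\rm e}^{2\theta\kappa\tau}\hat\gamma$ is PSC for all $\theta\in[0,1]$. For $\theta=1$ it is, up to scale, the metric induced by $g$. Deforming the radius of $\S^{q-1}$ linearly to $b(2)$ keeps $\hat\gamma$ PSC, by the same estimates, and ends at $\gamma'$ with a cylinder inserted. So Lemma~\ref{glue} applies.
\end{proof}

\subsection{Scalar-flat deformations}\label{vacSec}

\begin{Prop}\label{vacuum}
If $\Sigma$ has a horizon metric, then it is the horizon of a scalar-flat exterior that has a barrier and a smooth double.
\end{Prop}

\begin{proof}
Let $(M,g,f)$ belong to the horizon metric $\gamma$. Write $s$ for the distance to $\partial M$ and $\varrho$ for the area radius, and put $c_m=4m/(m-1)$.

The left side of \eqref{barrier} has a positive lower bound on compact subsets of the interior. It is at least $cs$ near $\partial M$, and at least $c|\ed f|/\varrho$ near infinity. By \eqref{confbar}, bounds of this kind persist for $w^{4/(m-1)}g$ provided that, for a small $\delta$,
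\begin{equation}\label{small}
|w-1|+|\ed w|\le\delta\ \text{ on }M,\qquad\partial_sw\ge-\delta s\ \text{ near }\partial M,\qquad|\ed w|\le\delta/\varrho\ \text{ near infinity},
\end{equation}
where the neighborhoods are fixed. All conformal factors below satisfy the Neumann condition and tend to $1$ at infinity. So $\partial M$ stays minimal and the end stays asymptotically flat.

\emph{Step $1$: removing the scalar curvature near $\partial M$.} Let $0\le\chi\le1$ have compact support and equal $1$ near $0$. Solve
\[
c_m\Delta w=\chi(s/\epsilon)R_gw .
\]
The right side tends to zero in every $L^p$, $p<\infty$, as $\epsilon\to0$. So $w\to1$ in $W^{2,p}_{\rm loc}$, and $|\ed w|=o(1)\varrho^{-m}$ on the end.

Near $\partial M$ we have $g=\ed s^2+a(s)^2\gamma$, so $\Delta_\gamma$ commutes with $\Delta$. Applying it to the equation, we get $\Delta_\gamma w\to0$ in $W^{2,p}$, hence uniformly, on a fixed collar. There
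\[
\partial_s(a^m\partial_sw)\ge-a^{m-2}\Delta_\gamma w\ge-o(1).
\]
Thus \eqref{small} holds for small $\epsilon$. Replace $g$ by $w^{4/(m-1)}g$. Now $R_g\ge0$ is supported in a compact subset $K$ of the interior.

\emph{Step $2$: oscillating the level sets.} By \eqref{barrier}, $\nabla^2f\ne0$ at critical points of $f$, so these form a null set. Fix $p>m+1$ and $\epsilon>0$. Choose finitely many disjoint small balls that nearly fill $\{R_g>0,\ \ed f\ne0\}$ in measure. In the equivariant case, use tubes around free orbits instead. On each of them, $\ker\ed f$ carries an (invariant) field of trace-free symmetric endomorphisms of unit norm. Multiplying these fields by suitable compactly supported functions, we obtain a field $B$ with
\[
\mathcal R:=R_g-\tfrac18|\ed f|^2|B|^2\ge0,\qquad\|\mathcal R\|_{L^p}\le\epsilon .
\]
Extend $B$ by $B(\nabla f)=0$, and set
\[
g_j=g\bigl(\exp\bigl(j^{-1}\sin(jf)B\bigr)\,\cdot\,,\,\cdot\,\bigr).
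\]
These metrics are bounded in $C^1$ and converge uniformly to $g$.

Near the support of $B$, write $g=\ell^2\ed t^2+\gamma_t$ with $t=f$. In passing to $g_j$, the lapse and the volume form of the slices do not change. Hence neither $h$ nor the left side of \eqref{barrier} changes. The metrics $\gamma_t$ and their tangential derivatives change by $O(1/j)$, while $\dot\gamma_t$ changes by $\cos(jt)B+O(1/j)$. By \eqref{lapse}, $R_{g_j}$ is bounded and converges weakly to $\mathcal R$.

\emph{Step $3$: conformal correction.} Since $\mathcal R\ge0$, the Sobolev inequality and Rellich's theorem give
\[
\int c_m|\ed\phi|^2+R_{g_j}\phi^2\ge\int|\ed\phi|^2\qquad\text{for all }\phi\in C_c^\infty(M),
\]
once $j$ is large. So we can solve $c_m\Delta_{g_j}w_j=R_{g_j}w_j$, with $\int|\ed w_j|^2$ bounded. The local $W^{2,p}$ estimates are uniform in $j$. Hence $w_j$ converges in $C^1_{\rm loc}$ to the solution $w$ of $c_m\Delta_gw=\mathcal Rw$.

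As $0<w\le1$, we have $\|w-1\|_{C^1}\le C\epsilon$, with $C$ independent of $B$. Outside $K$, the functions $w_j$ are $g$-harmonic. For large $j$ it follows that $|\partial_sw_j|\le C\epsilon s$ near $\partial M$, and that $|\ed w_j|\le C\epsilon\varrho^{-m}$ near infinity. Thus \eqref{small} holds if $\epsilon$ is small and $j$ is large. Then $w_j^{4/(m-1)}g_j$ is scalar-flat and has the barrier $f$, so it is an exterior by Lemma~\ref{maxpr}.

Near $\partial M$ this metric is conformal to \eqref{collar}. The factor solves an elliptic equation that is even in $t$, with the Neumann condition. So the double is smooth.
\end{proof}

\section{Two classification results}\label{classSec}

Call a PSC metric \emph{reducible} if finitely many isotopies and standard surgeries with $\dim W\ge2$ turn it into the round sphere. By Lemmas~\ref{round} and \ref{glue} and Proposition~\ref{handle}, reducible metrics are horizon metrics. The same holds equivariantly.

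Let $X$ be connected and oriented, with an effective circle action. Let $\widehat X$ be the result of replacing a tube $\S^1\times D^{m-1}$ around a free orbit by $D^2\times\S^{m-2}$. The space of free orbits is connected, so $\widehat X$ is well defined up to equivariant diffeomorphism. It has the fixed component $\{0\}\times\S^{m-2}$. By Proposition~\ref{connected}, $\widehat X$ therefore has exactly one equivariant isotopy class of invariant PSC metrics.

\begin{Prop}\label{reduce}
Under condition $(c)$ of Theorem~{\rm\ref{axi}}, every invariant PSC metric on $\Sigma$ is equivariantly reducible.
\end{Prop}

\begin{proof}
The passage from $\Sigma$ to $\widehat\Sigma$ is an equivariant surgery with $\Gamma=\S^1$, $V=\C$ and $W=\R^{m-1}$. As $m-1\ge3$, Fact~\ref{GLfact} makes it standard after an isotopy.

Lemma~\ref{handleLemma} gives connected manifolds $\Sigma=X_0,X_1,\dots,X_k=\S^1\times\S^{m-1}$, each obtained from the previous one by an operation (I) or (II). The orbit that defines $\widehat X_i$ can be taken away from the region involved. So $\widehat X_{i+1}$ arises from $\widehat X_i$ by the same operation. We check that some invariant PSC metric on $\widehat X_i$ is carried to one on $\widehat X_{i+1}$ by the permitted steps.
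\begin{itemize}\itemsep=0pt
\item For (I) with $\dim W\ge3$, apply Fact~\ref{GLfact} to an invariant PSC metric on $\widehat X_i$.
\item For (I) with $\dim W=2$, we have $\dim V\ge3$. Apply Fact~\ref{GLfact} to an invariant PSC metric on $\widehat X_{i+1}$ and to the reverse surgery. This produces the required metric on $\widehat X_i$.
\item For (II), first add the component $\S^1\times_\Gamma S(W)$ by a standard surgery with $V=0$. Then form the fiber sum. This is a surgery of codimension $m-1\ge3$, so Fact~\ref{GLfact} applies.
\end{itemize}
By Proposition~\ref{connected}, the metric with which one step ends is equivariantly isotopic to the metric with which the next begins. Finally, $\widehat X_k$ is $\S^m$ with the rotation of a $2$-plane. By Proposition~\ref{connected} again, its metric is equivariantly isotopic to the round one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{axi}]
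Propositions~\ref{reduce} and \ref{vacuum} give $(c)\Rightarrow(b)$. With Lemma~\ref{maxpr} they also give Remark~\ref{mainrmk}\,$(1)$,\,$(2)$. The implication $(b)\Rightarrow(a)$ is trivial.

Assume $(a)$. Cutting $M$ along a large coordinate sphere and gluing in a linear disc shows that $\Sigma$ bounds equivariantly. For the PSC metric we repeat the argument of \cite{CG,Ga}, keeping track of the symmetry.

The lowest eigenvalue of the stability operator $J$ of $\Sigma$ is nonnegative, since otherwise an outward deformation would have $H<0$. If it is zero, the implicit function theorem gives a foliation of a collar by invariant hypersurfaces of constant mean curvature $H(t)$. As $H(0)=0<H(t)$ for $t>0$, some leaf has $H'(t)>0$, and hence $J>0$. In either case, some invariant copy $S$ of $\Sigma$ has $J>0$.

By the Gauss equation, $-2\Delta_S+R_S\ge2J>0$. So the conformal Laplacian of $S$ is positive, and its first eigenfunction yields an invariant PSC metric.
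\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
In $(a)$, a connection metric with short fibers is invariant and PSC, and the disc bundle is an equivariant filling.

In $(b)$, an even-dimensional orientable space form is a sphere. An odd-dimensional one is $\S^{2k-1}/\Gamma$ with $\Gamma\subset{\rm U}(k)$ (see \cite{Wolf}), and the Hopf action descends to it. This action lifts to a functorial resolution of $\C^k/\Gamma$ (see \cite[Chapter 3]{Ko}). The preimage of the unit ball in the resolution is an equivariant filling. Divide by the kernel of the action and apply Theorem~\ref{axi}.
\end{proof}

We now drop the symmetry.

\begin{Lemma}\label{closure}
Let $m\ge5$. The class of closed, connected, oriented $m$-manifolds that admit a reducible metric is closed under connected sums and under oriented surgeries of codimension at least $3$.
\end{Lemma}

\begin{proof}
Let $X_1$, $X_2$ carry reducible metrics. By Fact~\ref{Chfact}, we may assume that $X_2$ contains an $m$-dimensional torpedo. Given a PSC manifold $X$ with a marked component, create the same torpedo in that component by an isotopy. Then remove both torpedoes and glue. By Fact~\ref{Chfact} and the disc theorem, the isotopy class of the resulting $X\#X_2$ depends only on that of $X$.

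Suppose that $X'$ arises from $X$ by a standard surgery. The torpedo can be created in the complement of the surgery region, so $X'\#X_2$ arises from $X\#X_2$ by a standard surgery. A reduction of $X_1$ therefore carries $X_1\#X_2$ to $\S^m\#X_2$. The round sphere is isotopic to a doubled torpedo, by linear interpolation of concave profiles. Hence $\S^m\#X_2$ is isotopic to $X_2$, and $X_1\#X_2$ is reducible.

Next, let $\Sigma$ arise from a reducible $X$ by surgery on a $j$-sphere, $j\le m-3$. If $j=0$, then $\Sigma=X\#(\S^1\times\S^{m-1})$, and we use the above together with Proposition~\ref{reduce}. If $j\ge1$, make the surgery standard by Fact~\ref{GLfact}. The reverse surgery, from $\Sigma$ to $X$, is then standard with $\dim W=j+1\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nosym}]
Necessity follows as in Theorem~\ref{axi}. Conversely, principal circle bundles over closed, connected, oriented PSC manifolds admit reducible metrics, by Proposition~\ref{reduce}. By Lemmas~\ref{bordismLemma} and \ref{closure}, so does $\Sigma$. Proposition~\ref{vacuum} then provides the scalar-flat exterior.
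\end{proof}

\appendix

\section{Standard surgeries}\label{surgApp}

Nothing in this appendix is new.

Let $G$ be trivial or $\S^1$. Let $\Gamma\subset G$ be a closed subgroup with orthogonal representations $V$ and $W$. A \emph{surgery} of codimension $\dim W$ replaces an embedded copy of
\[
G\times_\Gamma\bigl(S(V)\times D(W)\bigr)\qquad\text{by}\qquad G\times_\Gamma\bigl(D(V)\times S(W)\bigr).
\]
Its trace is obtained by attaching the handle $G\times_\Gamma(D(V)\times D(W))$, and we always require the orientation to extend over the trace. For $V=0$, the surgery adds a component. The surgery is \emph{equivariant} if $G=\S^1$ and the embedding is equivariant.

Let $b$ be the usual concave smoothing of $\sin\min\{r,\pi/2\}$. It equals $\sin r$ on $[0,1]$ and is constant on $[2,\infty)$. A \emph{torpedo} $\D(W)$ is a ball of radius greater than $2$ in $W$, with a constant multiple of the metric $\ed r^2+b(r)^2g_{S(W)}$. Its scalar curvature is nonnegative, and positive if $\dim W\ge3$.

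\begin{Definition}
A surgery on a PSC manifold is \emph{standard} if $\max\{\dim V,\dim W\}\ge3$ and the removed region is isometric to $G\times_\Gamma(\partial\D(V)\times\D(W))$, with a locally product metric. The inserted region is given the metric of $G\times_\Gamma(\D(V)\times\partial\D(W))$.
\end{Definition}

Both the handle and the new manifold are then PSC. The reverse surgery is standard as well, with $V$ and $W$ exchanged.

\begin{Fact}\label{GLfact}
Given a surgery with $\dim W\ge3$, every PSC metric is isotopic to one for which this surgery is standard. For an equivariant surgery and an invariant metric, the isotopy can be chosen equivariant.
\end{Fact}

This is the Gromov--Lawson deformation \cite{GL}, which is an isotopy by \cite{Gaj}; see also \cite{EF}. It uses only the normal exponential map of the core, functions of the distance to the core, and interpolation of metrics. It therefore respects isometric actions, as observed by B\'erard-Bergery \cite{BB}; see also \cite{Ha}.

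\begin{Fact}[\cite{Ch,EF}]\label{Chfact}
Let $X$ be compact, of dimension at least $3$, and fix a torpedo metric on a disc in its interior. Consider the PSC metrics on $X$ that equal a fixed product near $\partial X$. The inclusion of the subspace of those that restrict to the given torpedo is a weak homotopy equivalence.
\end{Fact}

\begin{Fact}[\cite{Ma,Ha}]\label{special}
Every compact $\S^1$-equivariant cobordism has an equivariant handle decomposition in which, for each handle, $\Gamma$ acts trivially on $V$.
\end{Fact}

\begin{Fact}[\cite{GL}; {\cite[Section 4]{RS}}]\label{bordfact}
Let $\Sigma^m$, $m\ge5$, be closed, connected and oriented, with fundamental group $\pi$. Put $\Omega=\Omega^{\rm Spin}$ if $\Sigma$ is spin, and $\Omega=\Omega^{\rm SO}$ if its universal cover is not spin. If $X\ne\varnothing$ represents the class of $\Sigma$ in $\Omega_m(B\pi)$, then $\Sigma$ arises from $X$ by ordinary oriented surgeries of codimension at least $3$.
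\end{Fact}

\section{Two topological lemmas}\label{topApp}

The \emph{fiber sum} $X\,\sharp\,X'$ of connected, oriented manifolds with effective circle actions is the equivariant surgery on a pair of free orbits, one in each. It has $\Gamma=1$, $V=\R$ and $W=\R^{m-1}$. It is well defined, and $\S^1\times\S^{m-1}$ is its unit.

\begin{Lemma}\label{handleLemma}
Let $\Sigma^m$, $m\ge4$, be closed, connected and oriented, with an effective circle action, and suppose that it bounds equivariantly. Then $\Sigma$ can be turned into $\S^1\times\S^{m-1}$ by finitely many operations of the following kinds:
\begin{enumerate}\itemsep=0pt
\item[{\rm(I)}] an equivariant surgery with $\dim V\ge1$, $\dim W\ge2$ and $\max\{\dim V,\dim W\}\ge3$;
\item[{\rm(II)}] a fiber sum with a manifold of the form $\S^1\times_\Gamma S(W)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Remove a tube around a free orbit from a connected filling of $\Sigma$, and apply Fact~\ref{special}. We get a sequence of surgeries $X\leadsto X'$ leading from $\Sigma$ to $\S^1\times\S^{m-1}$. The slice representations $V\oplus W$ are faithful and preserve orientation, and $\Gamma$ acts trivially on $V$. So $\dim W\ge2$ unless $\Gamma=1$.

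Let $X^\sharp$ be the fiber sum of all components of $X$. Let $E=\S^1\times(\S^1\times\S^{m-2})$, with the action on the first factor. A surgery on two free orbits in the same component amounts to a fiber sum with $E$. It is undone by a surgery with $\Gamma=1$, $\dim V=2$ and $\dim W=m-2\ge2$. There are four cases.
\begin{itemize}\itemsep=0pt
\item If $V=0$, then $X'^\sharp$ arises from $X^\sharp$ by (II).
\item If $W=0$, a component $\S^1\times\S^{m-1}$ disappears, and $X'^\sharp=X^\sharp$.
\item If $\dim W=1$, then $X$ arises from $X'$ by a surgery on two free orbits. So $X^\sharp$ is $X'^\sharp$ or $X'^\sharp\,\sharp\,E$.
\item Otherwise, perform the same surgery on $X^\sharp$. The result is $X'^\sharp$ or $X'^\sharp\,\sharp\,E$.
\end{itemize}
This proves the lemma except for the condition on $\max\{\dim V,\dim W\}$. As $\dim V+\dim W\ge m$, that condition can fail only if $m=4$, $\Gamma$ is finite and $\dim V=\dim W=2$.

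In this case, let $\C_k$ denote the representation of $\S^1$ of weight $k$. Both the removed and the inserted region have the form
\[
\S^1\times S(\C_k)\times D(\C_l),\qquad0\le l<k,\quad\gcd(k,l)=1,
\]
with the trivial action on the first factor. Attaching $\S^1\times D(\C_k)\times D(\C_l)$ replaces such a region by $\S^1\times D(\C_k)\times S(\C_l)$. If $l>0$, this is a region of the same form for the pair $(l,k\bmod l)$. The Euclidean algorithm ends with the step $(1,0)$, whose result is the complement of the region with its boundary orbits collapsed. This result is the same for the two sides of the surgery.

A Morse function on the first factor splits each step into two surgeries with $\Gamma=\S^1$ and $\{\dim V,\dim W\}=\{2,3\}$. These surgeries and their reverses are of kind (I).
\end{proof}

\begin{Lemma}\label{bordismLemma}
Let $\Sigma$ be as in Theorem~{\rm\ref{nosym}}, and suppose that it admits a PSC metric and bounds. Then $\Sigma$ arises by oriented surgeries of codimension at least $3$ from $\S^m$ or from a connected sum of principal circle bundles over closed, connected, oriented PSC manifolds.
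\end{Lemma}

\begin{proof}
Let $\pi=\pi_1(\Sigma)$. Since $H^2(\pi;\Z_2)=0$, either $\Sigma$ is spin or its universal cover is not. Take $\Omega$ as in Fact~\ref{bordfact}. Let $\mathcal C\subset\Omega_m(B\pi)$ be generated by the circle bundles in question, with arbitrary orientations or spin structures and arbitrary maps to $B\pi$. It suffices to show that $[\Sigma]\in\mathcal C$.

In dimensions at least $4$, every oriented bordism class, and every spin bordism class with $\alpha=0$, contains a connected PSC manifold \cite{GL,St}. Also, $\Omega_m(B\pi)/\Omega_m$ is the direct sum of the reduced bordism groups of the free factors of $\pi$. We treat the components of $[\Sigma]$ in turn.

\emph{A factor $\Z$.} The component is represented by $N\times\S^1$, where $N$ is a regular fiber of the corresponding map $\Sigma\to\S^1$. If $\Sigma$ is spin, its index in $KO_m(C^*_{\R}\Z)=KO_m\oplus KO_{m-1}$ vanishes \cite{Ro}, so $\alpha(N)=0$. In both cases $N$ can be replaced by a connected PSC manifold.

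\emph{A factor $\Z_k$, $k$ odd.} The group $\widetilde\Omega_m^{\rm SO}(B\Z_k)\cong\widetilde\Omega_m^{\rm Spin}(B\Z_k)$ has odd order. It is generated by products of oriented manifolds with standard lens spaces \cite{CF}. So the map
\[
\Omega^{\rm SO}_{m-1}(\CP^\infty)\to\widetilde\Omega^{\rm SO}_m(B\Z_k),\qquad(N,L)\mapsto S(L)/\Z_k=S(L^k),
\]
is onto. After inverting $2$, its source is $\Omega_{m-1}^{{\rm Spin}^c}$. We may thus assume that $N$ is spin$^c$ with determinant line $L$, and then $S(L^k)$ is spin.

We can also take $N$ connected and PSC. If $m-1=4$, the spin$^c$ bordism group is generated by $\CP^2$ and $\CP^1\times\CP^1$. If $m-1\ge5$, make $N$ simply connected by surgery. Then make it non-spin by a connected sum with the nontrivial $\S^{m-3}$-bundle over $\S^2$, which is a spin$^c$ boundary. Now $N$ is PSC by \cite{GL}.

\emph{The remainder.} We have shown that $[\Sigma]$ is congruent modulo $\mathcal C$ to some $y\in\Omega_m$. Since $\Sigma$ and the circle bundles bound, $y$ vanishes in $\Omega_m^{\rm SO}$. This finishes the non-spin case.

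In the spin case, $\alpha(y)=0$, because all these manifolds are PSC. The kernel of $\Omega_*^{\rm Spin}\to\Omega_*^{\rm SO}$ is the ideal generated by the class $\eta$ of the non-bounding circle. It lies in degrees $1$ and $2$ modulo $8$ (see \cite{ABP} and \cite[Chapter XI]{Stong}). So if $y\ne0$, then $y=[N]\eta$ with $\dim N\equiv0$ or $1\pmod8$, and $\alpha(N)\eta=0$.

If $\dim N\equiv1$, multiplication by $\eta$ is injective on $KO_{\dim N}$, so $\alpha(N)=0$. If $\dim N\equiv0$, then $\alpha(N)$ is even. Since $\alpha$ is onto and $2\eta=0$, we can subtract twice a spin class from $[N]$ to get $\alpha(N)=0$ without changing $y$. Hence $N$ can be chosen connected and PSC, and $y=[N\times\S^1]\in\mathcal C$.
\end{proof}

\end{document}
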